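# Large deviations for random projections of convex bodies: annealed and quenched rates agree only for the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study projections of a log-concave random vector in $\mathbb R^n$ onto a random direction, as $n\to\infty$. We give necessary and sufficient conditions for the annealed large deviation principle (LDP) and, under a moment bound of optimal order, for a quenched LDP with a universal rate function. Our main result is a rigidity theorem for arbitrary convex bodies. If the two rate functions take the same finite positive value at a single point, then the bodies are asymptotically Euclidean balls in Wasserstein distance. We also characterize equality for all log-concave measures, and prove the conjecture of Gantert, Kim and Ramanan on $\ell^p$ balls and product measures. The key step is a dimension-free unique continuation property of stochastic localization.

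*MSC:* 60F10, 52A23. *Keywords:* random projections, annealed and quenched large deviations, log-concave measures, stochastic localization.

## 1. Introduction

Let $X^{(n)}$ be uniformly distributed on a convex body in $\mathbb R^n$. If the body is isotropic, then $\langle X^{(n)},\theta\rangle$ is nearly Gaussian for most unit vectors $\theta$ [Kl]. Gantert, Kim and Ramanan [GKR] showed that deviations of order $\sqrt n$, in contrast, depend on the body. For $\ell^p$ balls they proved an *annealed* LDP, in which the direction is averaged, and a *quenched* LDP, in which it is frozen.

Their two rate functions coincide for $p=2$. For the cube, they showed that the two differ at sufficiently large arguments in $(-1,1)$. They conjectured that for $2<p<\infty$ the two differ at every nonzero point of $(-1,1)$, and they proposed extending the analysis to more general measures. This leads to the following question.

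> *For which sequences of convex bodies do the annealed and quenched LDPs hold, and when do their rate functions agree?*

Our results are as follows.

- **Theorems 2.1 and 2.2:** annealed and quenched LDPs for log-concave measures, with no symmetry or product structure.
- **Theorem 2.4:** for convex bodies, agreement at one nontrivial point forces the bodies to be asymptotically Euclidean balls.
- **Theorem 2.5:** the corresponding characterization for log-concave measures.
- **Theorem 2.6:** a version for a single convex body, with no normalization.
- **Corollary 2.8:** the conjecture of [GKR].

The rigidity proof has three steps. Agreement of the rates forces the barycenter of a typical exponential tilt to be nearly parallel to the tilting vector. Unique continuation then shows that the tilted measure is nearly Gaussian. For a convex body, a transport argument carries this information back to the body itself.

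The results are stated in Sect. 2, and the LDPs are proved in Sect. 3. The three steps occupy Sects. 4, 5 and 6. Sect. 7 treats $\ell^p$ balls and product measures.

### 1.1. Relation to prior work

The closest work is [GKR], whose numbering we quote from the first arXiv version; see also [GKR0] for product measures. Annealed LDPs were extended to projections of higher dimension in [APT]. Kim, Liao and Ramanan [KLR] derived them for general vectors whose norm satisfies an LDP. Theorem 2.1 is a simple variant of that result.

Quenched LDPs for multidimensional projections appear in [KR, LRX], and [KR] also extends the variational formula of [GKR] linking the two rate functions. These works use a representation by independent variables. A quenched criterion for a broad class of vectors is requested in [LRX, Open Problem 3]. Theorem 2.2 supplies one for one-dimensional projections of log-concave vectors. We know of no earlier characterization of equality between the two rates.

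Our one recent input is Letwin's third-moment bound [Le], which builds on Chen and Klartag [CK]. We use Eldan's stochastic localization [El] in the form of Lee and Vempala [LV]. Controlling its large eigenvalues by third moments goes back to [El], and Lemma 5.3 is an elementary relative of estimates in [Gu, KL]. Lemma 5.2 adapts the logarithmic convexity method of Agmon and Nirenberg [AN], and is related to Toscani's inequalities for the Fisher information of log-concave densities [To]. Lemma 6.2 is similar in spirit to an inequality of Bizeul [Bi].

### 1.2. Setup and notation

Throughout, $n\ge3$, and $X^{(n)}\sim\mu_n$ has a log-concave density on $\mathbb R^n$. Let $\sigma_n$ be the uniform measure on $\mathbb S^{n-1}$, and let $\Theta^{(n)}\sim\sigma_n$ be independent of $X^{(n)}$. Fix any probability measure $\sigma$ on $\prod_n\mathbb S^{n-1}$ with marginals $\sigma_n$. Set
$$W^{(n)}=n^{-1/2}\langle X^{(n)},\Theta^{(n)}\rangle,\qquad W^{(n)}_\theta=n^{-1/2}\langle X^{(n)},\theta^{(n)}\rangle .$$

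All LDPs have speed $n$ and lower semicontinuous, not necessarily good, rate functions. The *annealed LDP* is an LDP for $(W^{(n)})$, with rate function $\mathbb I^{\mathsf{an}}$. The *quenched LDP* holds if there is one function $\mathbb I^{\mathsf{qu}}$ such that $(W^{(n)}_\theta)$ satisfies an LDP with this rate function for $\sigma$-a.e. $\theta$. When discussing LDPs we use the normalization
$$\mathbb EX^{(n)}=0,\qquad \sup_n\|\operatorname{Cov}X^{(n)}\|_{\rm op}<\infty .\tag{A}$$
It holds for isotropic vectors and for the scaled $\ell^p$ balls $n^{1/p}\mathbb B_{n,p}$ of [GKR].

We write $H(\cdot|\cdot)$ for relative entropy, $\mathcal W_2$ for the quadratic Wasserstein distance, and $\gamma_{n,r}=N(0,r^2\mathrm{Id}_n)$. The letter $G$ denotes a standard Gaussian vector. Let
$$J(x)=-\tfrac12\log(1-x^2)\quad(|x|<1),\qquad J(x)=\infty\quad(|x|\ge 1).$$
Constants $c,C$ do not depend on $n$, and we drop the index $n$ when convenient.

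**Definition 1.1.** Probability measures $\pi_n$ on $\mathbb R^n$ are *asymptotically Euclidean with radius $r$* if $\mathcal W_2(\pi_n,\gamma_{n,r})=o(\sqrt n)$.

Equivalently, $\gamma_{n,r}$ may be replaced by the uniform measure on the centered ball of radius $r\sqrt n$.

We use the following classical facts about a log-concave probability measure $\nu$; see [BGVV, BGL].

- *Borell's lemma.* If $E$ is symmetric and convex and $\nu(E)=p>1/2$, then $\nu((kE)^c)\le((1-p)/p)^{(k+1)/2}$ for $k\ge1$.
- *Grünbaum's inequality.* A half-space containing the barycenter has measure at least $1/e$.
- *The Brascamp–Lieb inequality.* A probability measure proportional to $e^{-t|x|^2/2}\nu(dx)$ has covariance at most $t^{-1}\mathrm{Id}$.

## 2. Main results

### 2.1. Annealed and quenched LDPs

For $w\geq 0$, let
$$M_n(w)=\Big(\mathbb E\,\big(1-nw^2/|X^{(n)}|^2\big)_+^{(n-1)/2}\Big)^{2/(n-1)} .$$

**Theorem 2.1 (Annealed LDP).** *Assume (A). The annealed LDP holds if and only if $M_n$ converges pointwise to some $M$. In that case $\mathbb I^{\mathsf{an}}(w)=-\frac12\log M(|w|)$.*

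The quenched rate depends on a different geometric quantity. For $s>0$, let
$$h_{n,s}(y)=\max\big\{\mathbb E[\langle X^{(n)},y\rangle\mid X^{(n)}\in E]:\ \mu_n(E)=e^{-sn}\big\}.$$
This is the support function of an Ulam floating body of $\mu_n$ [HSW]. Define its normalized mean width, and a moment radius, by
$$\omega_n(s)=n^{-1/2}\int h_{n,s}\,d\sigma_n,\qquad R_n=\sup_{|u|=1}\big(\mathbb E|\langle X^{(n)},u\rangle|^n\big)^{1/n}.$$

**Theorem 2.2 (Quenched LDP).** *Assume (A) and $R_n=o(n/\sqrt{\log n})$. The quenched LDP holds if and only if $\omega_n$ converges pointwise to some $\omega:(0,\infty)\to[0,\infty]$. In that case the rate function is convex and symmetric, and*
$$\mathbb I^{\mathsf{qu}}(w)=\inf\{s>0:\ \omega(s)\ge|w|\}.$$

In both theorems, every subsequence has a further subsequence along which the required convergence holds. The proofs are in Sect. 3.

**Remark 2.3.** Assumption (A) always gives $R_n=O(n)$. For $\ell^p$ balls, $R_n\le n^{\max(1/p,1/2)}$, so the bound on $R_n$ holds for all $p>1$. It fails at $p=1$, the exceptional case in [GKR].

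The bound cannot be relaxed to $O(n/\sqrt{\log n})$. Replace the first coordinate of $G$ by an independent Laplace variable divided by $\sqrt{\log n}$, and let $\sigma$ be the product measure. Then $\omega_n(s)\to\sqrt{2s}$. Almost surely, each of the events $\sqrt n|\theta_1^{(n)}|\ge\sqrt{\log n}$ and $\sqrt n|\theta^{(n)}_1|\le1$ occurs infinitely often. The tail exponent at $w$ is at most $w$ along the first subsequence and equals $w^2/2$ along the second. Hence there is no quenched LDP.

### 2.2. Relationship between the annealed and quenched LDPs

In the next two theorems we assume (A) and that both LDPs hold. One always has $\mathbb I^{\mathsf{an}}\le\mathbb I^{\mathsf{qu}}$.

**Theorem 2.4 (Rigidity for convex bodies).** *Let each $\mu_n$ be uniform on a convex body. Let $0<\mathbb I^{\mathsf{an}}(w)<\infty$, and define $r>|w|$ by $J(w/r)=\mathbb I^{\mathsf{an}}(w)$. Then*
$$\mathbb I^{\mathsf{an}}(w)=\mathbb I^{\mathsf{qu}}(w)\iff(\mu_n)\text{ is asymptotically Euclidean with radius }r .$$
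*In that case both rate functions equal $J(\cdot/r)$ on $[-|w|,|w|]$.*

Thus, unless the bodies are asymptotically Euclidean, the annealed rate is strictly smaller than the quenched rate wherever it is finite and positive.

For a general log-concave measure, equality means that one optimal way to produce the annealed deviation is to make $X^{(n)}$ resemble a point of a ball.

**Theorem 2.5 (Rigidity for log-concave measures).** *Let $0<\mathbb I^{\mathsf{an}}(w)<\infty$. Then $\mathbb I^{\mathsf{an}}(w)=\mathbb I^{\mathsf{qu}}(w)$ if and only if, for some $r>|w|$ and along some subsequence, there are asymptotically Euclidean measures $\pi_n$ with radius $r$ such that*
$$\limsup_n\tfrac1nH(\pi_n|\mu_n)+J(w/r)\le\mathbb I^{\mathsf{an}}(w).$$

The next statement requires neither (A) nor an LDP. For a convex body $K$ with uniform measure $\mu_K$, and for $u>0$, let
$$V(\theta)=\mu_K\{x:\langle x,\theta\rangle\ge u\},\qquad \bar V=\int V\,d\sigma_n .$$

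**Theorem 2.6 (A single convex body).** *For every $\varepsilon>0$ and $L>1$ there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $K\subset\mathbb R^n$ be a convex body, and let $u>0$. Suppose that*
$$e^{-Ln}\le\bar V\le e^{-n/L},\qquad \sigma_n\{V\ge e^{-\delta n}\bar V\}\ge e^{-\delta n}.$$
*Then $\mathcal W_2(\mu_K,\mu_B)\le\varepsilon\varrho$, where $B$ is the centered ball of radius $\varrho=u(1-\bar V^{2/n})^{-1/2}$.*

These three theorems are proved in Sect. 6. We do not obtain an explicit value of $\delta$.

**Remark 2.7.** The hypotheses are needed.

(a) For the $\ell^1$ ball, both rate functions vanish identically at speed $n$. So the condition $\mathbb I^{\mathsf{an}}(w)>0$ cannot be dropped.

(b) Log-concavity cannot be dropped. Let $\mu_n$ be uniform on $\lceil e^{cn}\rceil$ independent random points of $\sqrt n\,\mathbb S^{n-1}$. If $J(w)<c$, the number of points in the cap $\{\langle x,\theta\rangle\ge w\sqrt n\}$ is binomial with exponentially large mean, so both rates equal $J(w)$. Yet no measure carried by these points is asymptotically Euclidean.

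(c) Theorem 2.4 does not extend to all log-concave measures. The density proportional to $\exp(-\max\{\|x\|_1,|x|^2/10\})$ is radial on $\{|x|\ge10\sqrt n\}$, so its two rates agree for $|w|\ge10$. However, its total variation distance to a product of Laplace measures tends to zero.

### 2.3. $\ell^p$ balls and product measures

Following [GKR], let $\mathcal T_p$ be the set of laws on $\mathbb R$ whose log moment generating function is at most $C(1+|t|^{p/(p-1)})$ for some $C$.

**Corollary 2.8.** *We have $\mathbb I^{\mathsf{an}}(w)<\mathbb I^{\mathsf{qu}}(w)$ in each of the following cases:*

1. *$\mu_n$ is uniform on $n^{1/p}\mathbb B_{n,p}$, $2<p\le\infty$, and $0<|w|<1$;*
2. *$\mu_n=\nu^{\otimes n}$ with $\nu\in\mathcal T_p$ for some $p>2$ (not necessarily log-concave), $w\ne0$, and $\mathbb I^{\mathsf{an}}(w)<\infty$.*

In the variational formulas of [GKR, Theorems 2.7 and 8.3], the standard Gaussian measure is a minimizer exactly when the two rates agree. Hence this proves [GKR, Conjecture 9.5]. The proof is in Sect. 7.

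## 3. The annealed and quenched LDPs

**Lemma 3.1.** *For $u>0$,*
$$cn^{-1/2}M_n(u)^{(n-1)/2}\le\mathbb P(W\ge u)\le M_n(u)^{(n-1)/2}.\tag{3.1}$$
*Moreover, $M_n$ is a convex nonincreasing function of $u^2$ with $M_n(0)=1$. If $|X|\le R\sqrt n$ and $u\ge w$, then*
$$M_n(u)\le M_n(w)\big(1-(u^2-w^2)/R^2\big)_+ .\tag{3.2}$$

*Proof.* For $0\le x<1$ we have $\mathbb P(\Theta_1\ge x)=c_n\int_x^1(1-y^2)^{(n-3)/2}dy$ with $c_n\asymp\sqrt n$. Inserting a factor $y$ bounds this below by $cn^{-1/2}(1-x^2)^{(n-1)/2}$. The substitution $1-y^2=(1-x^2)(1-z^2)$ bounds it above by $(1-x^2)^{(n-1)/2}$. Conditioning on $X$ gives (3.1).

The function $M_n$ is an $L^{(n-1)/2}$ norm of nonnegative convex functions of $u^2$, so it is convex in $u^2$. Finally, (3.2) holds pointwise before taking the norm. ∎

**Lemma 3.2.** *Assume (A), and let $\xi_n$ be $W^{(n)}$ or $W^{(n)}_\theta$. Let $I$ be symmetric, lower semicontinuous and nondecreasing on $[0,\infty)$, with $I(0)=0$. Suppose that for both signs and all $0<\eta<w$,*
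$$\limsup\tfrac1n\log\mathbb P(\pm\xi_n\ge w)\le-I(w)\le\liminf\tfrac1n\log\mathbb P(\pm\xi_n\ge w-\eta).$$
*Then $(\xi_n)$ satisfies the LDP with rate function $I$.*

*Proof.* The upper bound for closed sets follows from the monotonicity of $I$.

Each $W_\theta$ is log-concave and centered, with variance at most $C/n$. Its mode is therefore $O(n^{-1/2})$, and $\mathbb P(|W_\theta|\ge n)\le Ce^{-cn^{3/2}}$, uniformly in $\theta$. So for $0<2\eta<w$ and large $n$, the density of $\xi_n$ is nonincreasing on $[w-2\eta,\infty)$. Hence
$$\mathbb P(w-2\eta\le\xi_n\le w-\eta)\ge\frac\eta n\big(\mathbb P(\xi_n\ge w-\eta)-Ce^{-cn^{3/2}}\big).$$
This gives the local lower bound at $w>0$, and negative $w$ is treated in the same way. At $0$, use that $\xi_n\to0$ in probability. ∎

*Proof of Theorem 2.1.* By Helly's theorem, every subsequence of $(M_n)$ has a pointwise convergent subsequence. Each limit $M$ is convex in $u^2$, hence continuous on $(0,\infty)$. Along such a subsequence, (3.1) and Lemma 3.2 give the LDP with rate $-\frac12\log M(|\cdot|)$. Since rate functions are unique, the full LDP holds exactly when all these limits coincide. ∎

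*Proof of Theorem 2.2.* Define $q_{n,s}(\theta)$ by $\mathbb P(\langle X,\theta\rangle\ge q_{n,s}(\theta))=e^{-sn}$. The survival function of $\langle X,\theta\rangle$ is log-concave, so $q_{n,s}$ is increasing and concave in $s$. If $\mathsf E$ is a standard exponential variable, then $h_{n,s}=\mathbb E\,q_{n,s+\mathsf E/n}$ on the sphere. Thus $h_{n,s}$ is concave and increasing in $s$, and
$$q_{n,s}\le h_{n,s}\le q_{n,s+1/n}.\tag{3.3}$$
Also $h_{n,s}\ge0$, because $X$ is centered. It follows that $(\omega_n)$ has pointwise convergent subsequences. Each limit $\omega$ is either identically infinite, or finite, concave and continuous.

By Hölder's inequality, the sublinear function $h_{n,s}$ is $e^sR_n$-Lipschitz. Concentration on the sphere gives
$$\sigma_n\big\{|n^{-1/2}h_{n,s}-\omega_n(s)|>\eta\big\}\le2\exp(-c\eta^2e^{-2s}n^2/R_n^2),$$
which is summable in $n$.

Suppose $\omega_n\to\omega$ along a subsequence. Apply the Borel–Cantelli lemma for rational $s$, and use (3.3) and monotonicity. For $\sigma$-a.e. $\theta$, we obtain $n^{-1/2}q_{n,s}(\pm\theta^{(n)})\to\omega(s)$ for all $s>0$.

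Let $I(w)=\inf\{s>0:\omega(s)\ge|w|\}$, a convex and lower semicontinuous function. Let $0<\eta<w$. If $s<I(w)$, then eventually $\mathbb P(\pm W_\theta\ge w)\le e^{-sn}$. If $s>I(w)$, then eventually $\mathbb P(\pm W_\theta\ge w-\eta)\ge e^{-sn}$. Lemma 3.2 yields the LDP. The converse follows as before, because $\omega(s)=\sup\{w:I(w)\le s\}$. ∎

## 4. Exponential tilts in a Gaussian direction

In Sects. 4 and 5 we do not assume (A). We assume instead that $|X^{(n)}|\le R\sqrt n$ for a fixed $R$. Put
$$\Lambda(y)=\log\int e^{\langle y,x\rangle}\mu(dx),\qquad b=\nabla\Lambda,\qquad A=\nabla^2\Lambda,\qquad T=\nabla^3\Lambda .$$
These three derivatives are the mean, covariance and third cumulant of the log-concave measure $\mu^y(dx)=e^{\langle y,x\rangle-\Lambda(y)}\mu(dx)$. Thus $|b|\le R\sqrt n$ and $\operatorname{tr}A\le R^2n$. For fixed $n$, all derivatives of $\Lambda$ of positive order are bounded.

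### 4.1. Estimates on the covariance

**Theorem 4.1** (Letwin [Le, Theorem 1.2 and the proof of Theorem 1.1]). *If $\xi$ is isotropic and log-concave, then $\|\mathbb E[\langle\xi,u\rangle\,\xi\otimes\xi]\|_{\rm HS}^2\le8|u|^2$ for all $u$.*

Let $\lambda_i$ be the eigenvalues of the covariance $A$ of a log-concave measure. In an orthonormal eigenbasis, the theorem says that the third cumulant satisfies
$$T_{ijl}=\sqrt{\lambda_i\lambda_j\lambda_l}\,S_{ijl},\qquad\sum_{i,j}\Big(\sum_lS_{ijl}u_l\Big)^2\le8|u|^2,\tag{4.1}$$
where $S$ is a symmetric tensor.

Write $f[x,y]$ for the divided difference of $f$. In the same basis, the derivative of $f(A)$ in a direction $E$ has entries $f[\lambda_i,\lambda_j]E_{ij}$. The second derivative of $\operatorname{tr}f(A)$ is $\sum_{i,j} f'[\lambda_i,\lambda_j]E_{ij}^2$.

For a smooth vector field $f$ with bounded derivatives, let $\delta(f)=\langle G,f(G)\rangle-\operatorname{div}f(G)$. Gaussian integration by parts gives
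$$\mathbb E\,\delta(f)^2\le\mathbb E|f(G)|^2+\mathbb E\|\nabla f(G)\|_{\rm HS}^2 .\tag{4.2}$$
Below, $b$ and $A$ are evaluated at $\tau G$ unless stated otherwise.

**Lemma 4.2.**

1. *Uniformly for $\tau$ in compact subsets of $(0,\infty)$, we have $\mathbb E\operatorname{tr}\big(A\log(\mathrm{Id}+A)\big)\le Cn$.*
2. *If $\tau,\kappa>0$ and $\mathbb E|b-\kappa\tau G|^2=o(n)$, then $\mathbb E\operatorname{tr}|A-\kappa\,\mathrm{Id}|=o(n)$.*

*Proof.* For $\kappa\ge0$, let $\psi(x)=\log(1+x)-\log(1+\kappa)$. The logarithmic mean dominates the geometric mean, so $\psi[x,y]^2xy\le1$. By (4.1),
$$\sum_l\|\partial_l\psi(A)\|_{\rm HS}^2=\sum_{i,j,l}\psi[\lambda_i,\lambda_j]^2\lambda_i\lambda_j\lambda_lS_{ijl}^2\le8\operatorname{tr}A\le 8R^2n.$$
Also $\operatorname{tr}\psi(A)^2\le Cn$. Let $f_i(g)$ be the $i$th row of $\psi(A(\tau g))$. Integration by parts, Cauchy–Schwarz and (4.2) give
$$\tau\,\mathbb E\operatorname{tr}\big((A-\kappa\,\mathrm{Id})\psi(A)\big)=\sum_i\mathbb E\big[(b-\kappa\tau G)_i\,\delta(f_i)\big]\le C\sqrt n\,\big(\mathbb E|b-\kappa\tau G|^2\big)^{1/2}.$$
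Taking $\kappa=0$ proves 1. For 2, note that $(x-\kappa)\psi(x)\ge0$, and that $(x-\kappa)\psi(x)\ge c_\eta|x-\kappa|$ when $|x-\kappa|\ge\eta$. ∎

By part 1, the expected spectral distributions of $A$ are uniformly integrable.

### 4.2. The limiting log moment generating function

Let $F_n(\tau)=n^{-1}\mathbb E\Lambda(\tau G)$ for $\tau\ge0$. This function is convex, $F_n(0)=0$, and
$$0\le F_n'(\tau)=n^{-1}\mathbb E\langle b,G\rangle=\tau n^{-1}\mathbb E\operatorname{tr}A\le\min(R,\tau R^2).\tag{4.3}$$
Passing to a subsequence, assume that $F_n\to F$ locally uniformly. Gaussian concentration gives $\Lambda(\tau G)/n\to F(\tau)$ in probability.

Let $\mathbb Q_\tau$ be the law of a pair $(X,G)$ in which $G$ is standard Gaussian and, given $G$, $X$ has law $\mu^{\tau G}$.

**Lemma 4.3.** *The function $F$ is continuously differentiable on $(0,\infty)$. For $\tau>0$, both $\langle X,G\rangle/n$ and $\langle b,G\rangle/n$ converge to $F'(\tau)$ in $L^2(\mathbb Q_\tau)$.*

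*Proof.* Let $\phi(x)=kx/(k+x)$, so that $x\phi'(x)\le k$. By (4.1),
$$\Big|\frac d{d\tau}\operatorname{tr}\phi(A(\tau G))\Big|\le\|A\phi'(A)\|_{\rm HS}\sqrt{8\langle AG,G\rangle}\le k\sqrt{8n\langle AG,G\rangle}.$$
Since $\mathbb E\langle AG,G\rangle=nF_n''(\tau)$, Cauchy–Schwarz and (4.3) give
$$n^{-1}\big|\mathbb E\operatorname{tr}\phi(A(\tau G))-\mathbb E\operatorname{tr}\phi(A(\tau'G))\big|\le k\sqrt{8R|\tau-\tau'|}.$$
By Lemma 4.2(1), $n^{-1}\mathbb E\operatorname{tr}(A-\phi(A))\to0$ as $k\to\infty$, uniformly in $n$ and locally uniformly in $\tau$. So (4.3) shows that $(F_n')$ is locally equicontinuous on $(0,\infty)$. Hence $F$ is $C^1$ there.

For $\eta,s>0$, Chernoff's bound gives
$$\mathbb Q_\tau\big(\langle X,G\rangle>n(F'(\tau)+\eta)\,\big|\,G\big)\le \exp\big(\Lambda((\tau+s)G)-\Lambda(\tau G)-sn(F'(\tau)+\eta)\big).$$
For small $s$ the right side tends to zero in probability. The lower tail is analogous. Since $|\langle X,G\rangle|\le R\sqrt n|G|$, the convergence holds in $L^2$. Conditioning on $G$ gives the claim for $b$. ∎

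### 4.3. Lower bounds on annealed probabilities

Define $\alpha(u)=\liminf_n-\frac1n\log\mathbb P(W^{(n)}\ge u)$.

**Lemma 4.4.** *Suppose $w:=F'(\tau)>0$. Put $I=\tau w-F(\tau)$, $\kappa=w/\tau$ and $v=b-\kappa\tau G$.*

1. *We have $\alpha(u)\le I$ for $0<u<w$.*
2. *If $\limsup n^{-1}\mathbb E|v|^2>0$, then for some $c>0$ we have $\alpha(w+c\varepsilon)\le I+o(\varepsilon)$ as $\varepsilon\downarrow0$.*

*Proof.* We have $\mathbb P(W\ge u)=(\mu\otimes\gamma_{n,1})\{(x,g):\langle x,g\rangle\ge u\sqrt n|g|\}$. For $u<w$ this event has $\mathbb Q_\tau$-probability tending to one. The logarithm of the density of $\mathbb Q_\tau$ with respect to $\mu\otimes\gamma_{n,1}$ is $\tau\langle X,G\rangle-\Lambda(\tau G)$, which equals $nI+o(n)$ in $\mathbb Q_\tau$-probability. This proves 1.

For 2, note that $\mathbb E|v|^4\le Cn^2$. So along a subsequence, $\mathbb P(|v|^2\ge\iota n)\ge p$ for some $\iota,p>0$. We perturb $G$ to $G'=G+\varepsilon v$.

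Let $D=A-\kappa\,\mathrm{Id}$. If $\varepsilon\tau\kappa\le1/2$, the map $G\mapsto G'$ is the gradient of a strongly convex function, with Jacobian $\mathrm{Id}+\varepsilon\tau D\succeq\frac12\mathrm{Id}$. It is therefore a diffeomorphism. The logarithm of the density of $(X,G')$ with respect to $\mu\otimes\gamma_{n,1}$, evaluated at $(X,G')$, is
$$\tau\langle X,G\rangle-\Lambda(\tau G)+\varepsilon\big(\langle G,v\rangle-\tau\operatorname{tr}D\big)+\tfrac12\varepsilon^2|v|^2+\operatorname{tr}\chi(\varepsilon\tau D),\tag{4.4}$$
where $\chi(x)=x-\log(1+x)$.

We bound the terms of (4.4). For every $k$,
$$\|A\|_{\rm HS}^2\le kR^2n+R^2n\sum_i\lambda_i\mathbf 1_{\{\lambda_i>k\}}.$$
Uniform integrability thus gives $\mathbb E\|D\|_{\rm HS}^2=o(n^2)$. By (4.2), $\langle G,v\rangle-\tau\operatorname{tr}D=o(n)$ in probability. Also $|v|^2\le Cn$ with probability tending to one. Finally, $0\le\chi(x)\le\min(x^2,|x|)$ for $x\ge-1/2$, so uniform integrability gives
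$$\zeta(\varepsilon):=\sup_n n^{-1}\mathbb E\operatorname{tr}\chi(\varepsilon\tau D)=o(\varepsilon).$$
By Markov's inequality, outside an event of probability $p/6+o(1)$, the quantity (4.4) is at most $n\big(I+C\varepsilon^2+6\zeta(\varepsilon)/p+o(1)\big)$.

Next we bound the gain in the projection. By Lemma 4.3, $\langle G,v\rangle=o(n)$ in probability. Hence $\langle b,v\rangle=|v|^2+o(n)$, and $|G'|^2\le n(1+C\varepsilon^2+o(1))$, with probability tending to one. Given $G$, Grünbaum's inequality shows that $\langle X,v\rangle\ge\langle b,v\rangle$ with probability at least $1/e$. So with probability at least $p/e-o(1)$,
$$\langle X,G'\rangle\ge n(w+\varepsilon\iota-o(1))\quad\text{and}\quad |G'|^2\le n(1+C\varepsilon^2+o(1)).$$
For small $\varepsilon$ and large $n$, this implies $\langle X,G'\rangle\ge(w+\varepsilon\iota/2)\sqrt n|G'|$. Since $p/e>p/6$, this event and the bound on (4.4) hold together with probability bounded away from zero. A change of measure proves 2 with $c=\iota/2$. ∎

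## 5. Unique continuation

The goal of this section is the following statement.

**Proposition 5.1.** *Let $\tau,\kappa>0$, and suppose that $\mathbb E|b(\tau G)-\kappa\tau G|^2=o(n)$. Then the laws of $X$ under $\mathbb Q_\tau$ are asymptotically Euclidean with radius $(\kappa+\kappa^2\tau^2)^{1/2}$.*

### 5.1. Stochastic localization from a random tilt

Let $(X,G)\sim\mathbb Q_\tau$, let $\beta$ be an independent Brownian motion, and set
$$Y_t=\tau G+tX+\beta_t,\qquad Z_t(y)=\int e^{\langle y,x\rangle-t|x|^2/2}\mu(dx).$$
Given $(Y_s)_{s\le t}$, the law of $X$ is proportional to $e^{\langle Y_t,x\rangle-t|x|^2/2}\mu(dx)$, which is log-concave. Its mean $b_t$, covariance $A_t$ and third cumulant $T_t$ are the first three derivatives of $\log Z_t$ at $Y_t$. By Brascamp–Lieb, $A_t\preceq t^{-1}\mathrm{Id}$.

The innovation $B_t=Y_t-Y_0-\int_0^tb_s\,ds$ is a Brownian motion in the filtration of $Y$. In particular, it is independent of $G$. Itô's formula and $\partial_tZ_t=-\frac12\Delta Z_t$ give
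$$db_t=A_t\,dB_t,\qquad dA_t=T_t\,dB_t-A_t^2\,dt .$$

We compare this with the Gaussian case. Put
$$m_t=\frac\kappa{1+\kappa t},\qquad v_t=b_t-m_tY_t,\qquad D_t=A_t-m_t\mathrm{Id}.$$
Then $\|D_t\|_{\rm op}\le1/t$. Since $m'=-m^2$,
$$d(m_tY_t)=m_tv_t\,dt+m_t\,dB_t,\tag{5.1}$$
$$dv_t=D_t\,dB_t-m_tv_t\,dt,\qquad dD_t=T_t\,dB_t-(D_t^2+2m_tD_t)\,dt.$$
Write $\overline{\mathbb E}=n^{-1}\mathbb E$, and let $f(t)=\overline{\mathbb E}|v_t|^2$ and $j(t)=\overline{\mathbb E}\|D_t\|_{\rm HS}^2$. Then
$$f'=j-2mf,\qquad j'=\overline{\mathbb E}\|T\|^2_{\rm HS}-2\,\overline{\mathbb E}\operatorname{tr}D^3-4mj .\tag{5.2}$$
By hypothesis and Lemma 4.2(2),
$$f(0)\to0,\qquad\varepsilon_n:=\overline{\mathbb E}\operatorname{tr}|A_0-\kappa\,\mathrm{Id}|\to0 .$$

Gronwall's inequality cannot be applied directly to show that $f(t)\to0$, because the equation for each derivative involves the next one. We control the ratio $N=j/f$ instead.

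**Lemma 5.2.** *Let $c_0=\tau^{-2}+\kappa$. For $t>0$ with $f(t)>0$,*
$$N'\ge-c_0N-\frac{\overline{\mathbb E}\operatorname{tr}(D_t^2A_t)+\varepsilon_nt^{-2}}{f}.$$

*Proof.* Let $p_0$ be the density of $Y_0$, let $q_0=p_0/Z_0$, and let $\varphi_t$ be the density of $\beta_t$. Integrating out $X$ shows that $(Y_0,Y_t)$ has joint density $q_0(y_0)\varphi_t(y-y_0)Z_t(y)$. So $Y_t$ has density $e^{-U}=Z_t\cdot(q_0*\varphi_t)$, and at $Y_t$,
$$\nabla^2U=Q-A_t,\qquad Q:=-\nabla^2\log(q_0*\varphi_t).$$
We have $-\nabla^2\log q_0=\tau^{-2}\mathrm{Id}+\nabla^2\Lambda$. Thus $q_0$ is log-concave, and $Q\succeq0$ by Prékopa's theorem. Differentiating under the convolution gives
$$Q=\mathbb E[\tau^{-2}\mathrm{Id}+A_0\mid Y_t]-\operatorname{Cov}\big(\nabla\log q_0(Y_0)\mid Y_t\big).$$
The matrix $D_t$ is a function of $Y_t$, and $0\preceq D_t^2\preceq t^{-2}\mathrm{Id}$. Therefore
$$\overline{\mathbb E}\operatorname{tr}(D_t^2Q)\le c_0j+\varepsilon_nt^{-2}.\tag{5.3}$$

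Regard $v=v_t$ as a function of $y=Y_t$, so that $\nabla v=D$ and $\nabla^2v=T$. Let $\mathcal L=\Delta-\nabla U\cdot\nabla$ act on each coordinate of $v$. Integration by parts and the integrated Bochner formula [BGL] give
$$j=-\overline{\mathbb E}\langle v,\mathcal Lv\rangle,\qquad\overline{\mathbb E}|\mathcal Lv|^2=\overline{\mathbb E}\|T\|_{\rm HS}^2+\overline{\mathbb E}\operatorname{tr}\big(D^2(Q-A)\big).$$
These identities are justified because $\nabla^2U$ and the derivatives of $v$ are bounded, and $Y_t$ has Gaussian tails. By Cauchy–Schwarz,
$$\overline{\mathbb E}\|T\|^2_{\rm HS}\ge j^2/f-\overline{\mathbb E}\operatorname{tr}\big(D^2(Q-A)\big).$$
Insert this in (5.2), and use $\operatorname{tr}D^3=\operatorname{tr}(D^2A)-m\|D\|_{\rm HS}^2$. We get
$$j'\ge j^2/f-2mj-\overline{\mathbb E}\operatorname{tr}\big(D^2(Q+A)\big).$$
Since $N'=j'/f-N^2+2mN$, it follows that $N'\ge-\overline{\mathbb E}\operatorname{tr}(D^2(Q+A))/f$. Now apply (5.3). ∎

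### 5.2. Large eigenvalues

For integers $k\ge0$, let
$$s_k(t)=\overline{\mathbb E}\sum_i\lambda_i(A_t)\mathbf 1_{\{\lambda_i(A_t)>\kappa+k\}}.$$

**Lemma 5.3.** *Fix $t_1>0$. For $0\le t\le t_1$,*
$$s_k(t)\le C_k(t^k+\varepsilon_n),\qquad f(t)\le C(f(0)+\varepsilon_n+t).$$

*Proof.* Choose a smooth convex $\phi$ that vanishes on $(-\infty,\kappa+k]$ and has slope one on $[\kappa+k+\frac12,\infty)$. Then $\phi(x)\le|x-\kappa|$, and $\phi(x)\ge c_kx$ for $x>\kappa+k+1$.

Since $\phi''(x)\le C_kx^{-2}$, we have $0\le\phi'[x,y]\le C_k/(xy)$. Moreover, $\phi'[x,y]=0$ if $x,y\le\kappa+k$. Put $g(x)=x\mathbf 1_{\{x>\kappa+k\}}$. By (4.1), the Itô correction in $d\operatorname{tr}\phi(A_t)$ satisfies
$$\frac12\sum_{i,i',l}\phi'[\lambda_i,\lambda_{i'}]T_{ii'l}^2\le C_k\sum_{i,i',l}\big(g(\lambda_i)+g(\lambda_{i'})+g(\lambda_l)\big)S_{ii'l}^2\le24C_k\sum_ig(\lambda_i).\tag{5.4}$$
The remaining drift, $-\operatorname{tr}(\phi'(A_t)A_t^2)$, is nonpositive. Hence
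$$s_{k+1}(t)\le C_k'\Big(\varepsilon_n+\int_0^ts_k(u)\,du\Big).$$
As $s_0\le R^2$, the first bound follows by induction.

Now take $k=0$. The function $(1-\phi'(x))x^2$ is bounded on $[0,\infty)$. Together with (5.4), this gives $\frac d{dt}\overline{\mathbb E}\operatorname{tr}(A_t-\phi(A_t))\ge-C$. Therefore
$$\overline{\mathbb E}|b_t-b_0|^2=\overline{\mathbb E}\operatorname{tr}A_0-\overline{\mathbb E}\operatorname{tr}A_t\le\varepsilon_n+Ct.$$
Also $\overline{\mathbb E}|m_tY_t-\kappa Y_0|^2\le Ct$, and the second bound follows. ∎

### 5.3. Proof of Proposition 5.1

We first show that $f(t)\to0$ for every $t>0$. Suppose instead that $f(t_1)\ge\iota>0$ along a subsequence. Then $N(t_1)\le1/(\iota t_1^2)$. Fix $t_0\in(0,t_1)$. The constants $d,k,c_1,c_2,d'$ below depend on neither $t_0$ nor $n$.

*Step 1: a polynomial lower bound.* Let $d=1+e^{c_0t_1}/(\iota t_1)$. Since $A_t\preceq t^{-1}\mathrm{Id}$, Lemma 5.2 gives
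$$(te^{c_0t}N)'\ge-\frac{e^{c_0t}\varepsilon_n}{tf}.$$
Let $[t_*,t_1]$ be the largest subinterval of $[t_0,t_1]$ ending at $t_1$ on which $f\ge\frac12\iota(t_0/t_1)^d$. On this interval the right side tends to zero uniformly. So for large $n$ we have $N(t)\le d/t$ there. By (5.2), $(\log f)'\le N$, and thus
$$f(t)\ge\iota(t/t_1)^d\tag{5.5}$$
on $[t_*,t_1]$. By continuity, $t_*=t_0$.

*Step 2: a uniform lower bound.* Fix an integer $k\ge d+2$. Splitting the spectrum of $A_t$ at $\kappa+k$ gives
$$\overline{\mathbb E}\operatorname{tr}(D_t^2A_t)\le(\kappa+k)j+t^{-2}s_k(t).$$
Combining Lemmas 5.2 and 5.3 with (5.5), we obtain on $[t_0,t_1]$, for large $n$,
$$N'\ge-(c_0+\kappa+k)N-\frac{C(t^k+\varepsilon_n)}{\iota\, t^2(t/t_1)^d}\ge-c_1N-c_2 .$$
Integrating backward from $t_1$ gives $N\le d'$ on $[t_0,t_1]$. Hence $f(t_0)\ge\iota e^{-d't_1}$ for large $n$.

On the other hand, Lemma 5.3 gives $\limsup_nf(t_0)\le Ct_0$. This is a contradiction for small $t_0$. So $f(t)\to0$ for all $t>0$.

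*Step 3: the coupling.* Let $\Gamma=\kappa\tau G+\int_0^\infty m_s\,dB_s$. Since $\int_t^\infty m_s^2\,ds=m_t$, the vector $\Gamma$ is centered Gaussian with covariance $(\kappa^2\tau^2+\kappa)\mathrm{Id}$. By (5.1),
$$X-\Gamma=(X-b_t)+v_t+\int_0^tm_sv_s\,ds-\int_t^\infty m_s\,dB_s .$$
Consequently,
$$\big(\overline{\mathbb E}|X-\Gamma|^2\big)^{1/2}\le2t^{-1/2}+f(t)^{1/2}+\kappa\int_0^tf(s)^{1/2}ds .$$
On $[0,t]$, the functions $f$ are bounded uniformly in $n$. Let $n\to\infty$, and then $t\to\infty$. ∎

## 6. The relationship between the annealed and quenched LDPs

The following proposition needs no normalization and no bound on the support.

**Proposition 6.1.** *Let $\mu_n$ be log-concave, and let $w>0$ and $0<a<\infty$. Suppose that $-\frac1n\log\mathbb P(W^{(n)}\ge w)\to a$. Suppose also that, for some positive $\eta_n\to0$,*
$$\sigma_n\big\{\theta:\ \mathbb P\big(\langle X^{(n)},\theta\rangle\ge(w-\eta_n)\sqrt n\big)\ge e^{-n(a+\eta_n)}\big\}\ge e^{-n\eta_n}.\tag{6.1}$$

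1. *Along a subsequence, there are asymptotically Euclidean $\pi_n$ with some radius $r>w$ such that $\limsup\frac1nH(\pi_n|\mu_n)\le a-J(w/r)$.*
2. *If the $\mu_n$ are uniform on convex bodies, then they are asymptotically Euclidean, with radius $r$ determined by $J(w/r)=a$.*

### 6.1. Log-concave measures

*Proof of Proposition 6.1(1).*

*Step 1: truncation.* Choose $R_0$ with $J(w/R_0)<a/2$. By (3.1), $\mathbb P(|X|>R_0\sqrt n)\le e^{-an/2}$ for large $n$. Borell's lemma then gives
$$\mathbb P(|X|>kR_0\sqrt n)\le e^{-kan/5}\qquad(k\ge1).$$
Condition $\mu_n$ on the ball of radius $R\sqrt n$, where $R=10R_0$. This changes probabilities by at most $e^{-2an}$, and moves $\mu_n$ by $o(1)$ in $\mathcal W_2$. For measures carried by the ball, it changes relative entropy with respect to $\mu_n$ by $o(1)$. It preserves log-concavity and uniformity on a convex body.

After enlarging $\eta_n$, we may therefore assume $|X|\le R\sqrt n$. We pass to a subsequence along which $F_n\to F$.

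*Step 2: two inequalities.* By (3.1), $M_n(w)\to e^{-2a}$. Convexity in $u^2$ gives $M_n(u)\le M_n(w)+(w^2-u^2)/u^2$ for $0<u<w$. With (3.2), we obtain a constant $L$ such that
$$\alpha(u)\ge a-L(w-u)\quad(w/2\le u\le w),\qquad\alpha(u)\ge a+\frac w{R^2}(u-w)\quad(u\ge w).\tag{6.2}$$

Fix $\tau,\eta>0$. The function $\theta\mapsto\Lambda(\tau\sqrt n\,\theta)$ is $\tau Rn$-Lipschitz, with mean $nF_n(\tau)+O(\sqrt n)$. It therefore exceeds $n(F(\tau)+\eta)$ only on a set of $\sigma_n$-measure at most $e^{-cn}$. For large $n$, some $\theta$ in the set (6.1) lies outside this exceptional set. Chernoff's bound in that direction gives $-a\le F(\tau)+\eta-\tau w$. Hence
$$\tau w-F(\tau)\le a\qquad\text{for all }\tau>0.\tag{6.3}$$

*Step 3: choice of the tilt.* We claim that $F'(\tau)=w$ for some $\tau>0$. By Lemma 4.3 and (4.3), $F'$ is continuous and $F'(0+)=0$. If the claim fails, then $w_\tau:=F'(\tau)<w$ for all $\tau$, and (6.3) forces $w_\tau\to w$ as $\tau\to\infty$. For large $\tau$, Lemma 4.4(1), (6.2) and (6.3) give
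$$a-L(w-w_\tau)\le\tau w_\tau-F(\tau)\le a-\tau(w-w_\tau).$$
This is impossible when $\tau>L$.

*Step 4: conclusion.* Fix $\tau$ with $F'(\tau)=w$, and put $\kappa=w/\tau$. If $\mathbb E|b-\kappa\tau G|^2$ were not $o(n)$, Lemma 4.4(2) and (6.3) would give $\alpha(w+c\varepsilon)\le a+o(\varepsilon)$. This contradicts (6.2).

Proposition 5.1 therefore applies. The laws $\pi_n$ of $X$ under $\mathbb Q_\tau$ are asymptotically Euclidean with radius $r=(\kappa+w^2)^{1/2}>w$.

Let $\mathsf I$ denote mutual information. Under $\mathbb Q_\tau$,
$$H(\pi_n|\mu_n)+\mathsf I(X;G)=\mathbb EH(\mu^{\tau G}|\mu)=n(\tau w-F(\tau))+o(n)\le na+o(n).$$
The Gaussian maximizes entropy for a given second moment, so
$$\mathsf I(X;G)\ge-\frac n2\log\Big(\frac1n\mathbb E\Big|G-\frac w{r^2}X\Big|^2\Big)=nJ(w/r)+o(n).$$
Subtracting proves the claim. ∎

### 6.2. Convex bodies

Let $S$ be the Brenier map from $\gamma_{n,1}$ to $\mu_K$. It is the gradient of a convex function, and we write $\nabla S$ for the Alexandrov Hessian of that function.

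We use two facts from [Mc, §4]. First, $\det\nabla S=\operatorname{vol}(K)\varphi_1$ almost everywhere, where $\varphi_1$ is the standard Gaussian density. Second, if the gradient of a convex function $\Psi$ on $\mathbb R^n$ takes values in $K$, then $\int\det\nabla^2\Psi\le\operatorname{vol}(K)$.

**Lemma 6.2.** *Let $r>0$, and let $P(x)$ be the point of $K$ nearest to $rx$. Then*
$$\big(\mathbb E\langle P(G),G\rangle\big)^2\le rn\,\mathbb E\langle S(G),G\rangle .$$

*Proof.* The map $P$ is the gradient of a convex function and is $r$-Lipschitz. Thus $0\preceq\nabla P\preceq r\,\mathrm{Id}$ almost everywhere. For $0<s<1$, the map $(1-s)S+sP$ takes values in $K$. The two facts above give
$$\mathbb E\det\big((1-s)\mathrm{Id}+s(\nabla S)^{-1}\nabla P\big)\le1 .$$
The matrix $(\nabla S)^{-1}\nabla P$ has nonnegative eigenvalues. So the determinant is at least $(1-s)^n+s(1-s)^{n-1}\operatorname{tr}((\nabla S)^{-1}\nabla P)$. Letting $s\downarrow0$ yields $\mathbb E\operatorname{tr}((\nabla S)^{-1}\nabla P)\le n$. By Cauchy–Schwarz,
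$$(\mathbb E\operatorname{tr}\nabla P)^2\le\mathbb E\operatorname{tr}\big((\nabla S)^{-1}\nabla P\big)\;\mathbb E\operatorname{tr}(\nabla S\,\nabla P)\le nr\,\mathbb E\operatorname{tr}\nabla S .$$
Finally, integration by parts gives $\mathbb E\operatorname{tr}\nabla P=\mathbb E\langle P(G),G\rangle$. It also gives $\mathbb E\operatorname{tr}\nabla S\le\mathbb E\langle S(G),G\rangle$, because the singular part of the Laplacian of a convex function is nonnegative. ∎

*Proof of Proposition 6.1(2).* Truncate as above, and take $\pi_n$ and $r$ from part 1. Pass to a further subsequence along which $\mathbb E|X|^2/n\to r_0^2$ for $X\sim\mu_n$.

The measure $\pi_n$ is carried by the body, so
$$\mathbb E|P(G)-rG|^2\le\mathcal W_2(\pi_n,\gamma_{n,r})^2=o(n).$$
Lemma 6.2 gives $\mathbb E\langle S(G),G\rangle\ge rn-o(n)$. In particular, $r_0\ge r$.

For each $\eta>0$, the bounded variable $|X|/\sqrt n$ exceeds $r_0-\eta$ with probability bounded away from zero. By (3.1), $a\le J(w/r_0)$. Relative entropy is nonnegative, so part 1 gives
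$$a\le J(w/r_0)\le J(w/r)\le a.$$
Thus $r_0=r$ and $J(w/r)=a$. It follows that
$$\mathcal W_2(\mu_n,\gamma_{n,r})^2\le\mathbb E|S(G)-rG|^2=o(n).$$
The radius does not depend on the subsequence, and the argument applies within any subsequence. So the conclusion holds for the whole sequence. ∎

### 6.3. Proofs of the rigidity theorems

**Lemma 6.3.** *Suppose the quenched LDP holds. Along a subsequence, let $\pi_n$ be asymptotically Euclidean with radius $r$, and let $\limsup\frac1nH(\pi_n|\mu_n)\le h<\infty$. Then $\mathbb I^{\mathsf{qu}}(u)\le h+J(u/r)$ for $|u|<r$.*

*Proof.* Couple $X\sim\pi_n$ and $\Gamma\sim\gamma_{n,r}$ optimally. With $G'$ an independent standard Gaussian vector, let
$$G=ur^{-2}\Gamma+(1-u^2/r^2)^{1/2}G'.$$
Then $G$ is standard Gaussian, and $\langle X,G\rangle/(\sqrt n|G|)\to u$ in probability. By data processing, $\mathsf I(X;G)\le\mathsf I(\Gamma;G)=nJ(u/r)$.

Let $\nu_G$ be the law of $X$ given $G$, and put $a=h+J(u/r)$. Then $\mathbb EH(\nu_G|\mu_n)\le n(a+o(1))$. Fix $\eta>0$, and let
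$$E_G=\big\{x:\ |\langle x,G\rangle/(\sqrt n|G|)-u|\le\eta\big\}.$$
We have $\nu_G(E_G)\to1$ in probability. By Markov's inequality, $H(\nu_G|\mu_n)\le n(a+\eta)$ with probability bounded away from zero. The entropy inequality
$$-\log\mu_n(E)\le\frac{H(\nu|\mu_n)+\log2}{\nu(E)}$$
now shows that $\mathbb P(|W_\theta^{(n)}-u|\le\eta)\ge e^{-n(a+2\eta)}$ on a set of directions whose $\sigma_n$-measure is bounded away from zero.

By Fatou's lemma, this happens infinitely often with positive $\sigma$-probability. The LDP upper bound gives $\inf_{[u-\eta,u+\eta]}\mathbb I^{\mathsf{qu}}\le a+2\eta$. Let $\eta\downarrow0$ and use lower semicontinuity. ∎

*Proof of Theorems 2.4 and 2.5.* Replacing $\theta$ by $-\theta$ if necessary, we may take $w>0$. By Theorem 2.1 and (3.1),
$$-\tfrac1n\log\mathbb P(W\ge u)\to\mathbb I^{\mathsf{an}}(u)\qquad(u>0),$$
and $\mathbb I^{\mathsf{an}}:(0,\infty)\to[0,\infty]$ is continuous.

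For fixed $u$, Markov's inequality and the Borel–Cantelli lemma give $\mathbb P(W_\theta>u)\le n^2\,\mathbb P(W>u)$ eventually, for $\sigma$-a.e. $\theta$. The quenched lower bound gives $\mathbb I^{\mathsf{qu}}(u')\ge\mathbb I^{\mathsf{an}}(u)$ for $u'>u>0$. By continuity, and the same argument for negative values, $\mathbb I^{\mathsf{an}}\le\mathbb I^{\mathsf{qu}}$.

Suppose $\mathbb I^{\mathsf{qu}}(w)=\mathbb I^{\mathsf{an}}(w)=a\in(0,\infty)$. For each $\eta>0$, the quenched lower bound gives
$$\sigma_n\{\mathbb P(W_\theta>w-\eta)\ge e^{-n(a+\eta)}\}\to1.$$
So (6.1) holds if $\eta_n\to0$ slowly enough. Proposition 6.1 proves the "only if" parts of both theorems. Lemma 6.3 proves the "if" parts, with $\pi_n=\mu_n$ for Theorem 2.4.

It remains to prove the last assertion of Theorem 2.4. The function $M$ is convex in $u^2$, with $M(0)=1$ and $M(w)=1-w^2/r^2$. Hence $M(u)\le1-u^2/r^2$ on $[0,w]$. Together with Lemma 6.3, this gives
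$$J(u/r)\le\mathbb I^{\mathsf{an}}(u)\le\mathbb I^{\mathsf{qu}}(u)\le J(u/r)\qquad(|u|\le w).\qquad∎$$

*Proof of Theorem 2.6.* If the statement fails, there are counterexamples with $n\to\infty$ and $\delta\to0$. Rescale them so that $u=\sqrt n$, and pass to a subsequence along which $-\frac1n\log\bar V\to a\in[1/L,L]$. The hypotheses of Proposition 6.1 hold with $w=1$. So the bodies are asymptotically Euclidean with radius $(1-e^{-2a})^{-1/2}=\lim\varrho/\sqrt n$. This is a contradiction. ∎

## 7. $\ell^p$ balls and product measures

*Proof of Corollary 2.8(1).* Both LDPs hold by [GKR, Theorems 2.2, 2.5, 8.1 and 8.2]. The body lies in the ball of radius $\sqrt n$, so $\mathbb I^{\mathsf{an}}(w)\ge J(w)>0$, and its volume is at most $C^n$. For $|w|<s<1$ it contains $\{x:s\le|x_i|\le1\text{ for all }i\}$. Hence $\mathbb P(|X|\ge s\sqrt n)\ge c^n$, and $\mathbb I^{\mathsf{an}}(w)<\infty$ by (3.1).

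The coordinates of $X^{(n)}$ have a common law $\nu_n$, so
$$\mathcal W_2(\mu_n,\gamma_{n,r})^2\ge n\,\mathcal W_2(\nu_n,\gamma_{1,r})^2.$$
By the representation in [GKR, Lemma 3.1], $\nu_n$ converges weakly to the law with density proportional to $e^{-|x|^p/p}$. For $p=\infty$, $\nu_n$ is uniform on $[-1,1]$. These laws are not Gaussian, so the bodies are not asymptotically Euclidean. Theorem 2.4 applies. ∎

Product measures need not be log-concave, but independence allows a short direct argument.

*Proof of Corollary 2.8(2).* Let $\xi\sim\nu$ and $Z\sim N(0,1)$ be independent. Define
$$\ell(t)=\log\mathbb Ee^{t\xi},\qquad\Phi(t_0,t_1)=\log\mathbb Ee^{t_0Z^2+\ell(t_1Z)},\qquad\Psi(t)=\mathbb E\,\ell(tZ).$$
Let $^*$ denote the Legendre transform. By [GKR, Theorems 8.1 and 8.2],
$$\mathbb I^{\mathsf{an}}(w)=\inf_{s>0}\Phi^*(s,w\sqrt s),\qquad\mathbb I^{\mathsf{qu}}=\Psi^*.$$

Let $\rho=\operatorname{ess\,sup}|\xi|\in[0,\infty]$. Since $|X^{(n)}|\le\rho\sqrt n$ and $\mathbb I^{\mathsf{an}}(w)<\infty$, the bound (3.1), whose proof does not use log-concavity, gives $|w|<\rho$. Thus $(1,w)$ lies in $\{(s,u):s>0,\ |u|<\rho\sqrt s\}$, the interior of the convex hull of the support of $(Z^2,Z\xi)$. On this interior, the supremum defining $\Phi^*$ is attained [BN, Chapter 9]. Let $(t_0,t_1)$ be a maximizer for $(1,w)$.

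Jensen's inequality gives $\Phi(t_0,t_1)\ge t_0+\Psi(t_1)$. Therefore
$$\mathbb I^{\mathsf{an}}(w)\le t_0+t_1w-\Phi(t_0,t_1)\le t_1w-\Psi(t_1)\le\mathbb I^{\mathsf{qu}}(w).$$
Suppose equality holds throughout. If $t_1=0$, then $\Psi^*(w)=0$, which is impossible because $\Psi'(0)=0$ and $w\ne0$. If $t_1\ne0$, equality in Jensen's inequality forces $t_0z^2+\ell(t_1z)$ to be constant in $z$. Then $\nu$ is a centered Gaussian law, and it is nondegenerate because $\rho>0$. This contradicts $\nu\in\mathcal T_p$ with $p>2$. ∎
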